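\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\tL}{\widetilde{\Lambda}}

\begin{document}
\title[Reflections on singular symplectic varieties]
{Prime exceptional divisors on singular symplectic varieties and their reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

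\begin{abstract}
Let $X$ be a primitive symplectic variety, with arbitrary singularities and not necessarily projective. Let $E$ be a $\QQ$-Cartier prime divisor of negative Beauville-Bogomolov degree. We determine when the reflection by the class of $E$ is a monodromy operator. It always is, if $E$ is Cartier, and more generally if an intersection number $\nu(E)$ is at most $2$ (Theorem \ref{thm-index}). This extends theorems of Markman and of Lehn, Mongardi, and Pacienza. If $\nu(E)\geq 3$, the reflection is a monodromy operator precisely when a terminalization of $X$ has an additional symmetry (Theorem \ref{thm-criterion}).

We then consider $\QQ$-factorial varieties with a resolution of $K3^{[n]}$-type, which are terminal away from $E$. The additional symmetry occurs for exactly eight Dynkin diagrams (Theorem \ref{thm-K3n}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
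A {\em primitive symplectic variety} is a normal compact K\"ahler variety $X$ with rational singularities, such that $H^1(X,{\mathcal O}_X)=0$ and the holomorphic two-forms on the smooth locus are the multiples of one symplectic form $\sigma$ \cite{BL2}. Write $\dim X=2n$. The group $H^2(X,\ZZ)$, taken modulo torsion, carries the Beauville-Bogomolov pairing, of signature $(3,b_2(X)-3)$. We use the same letter for a divisor and for its class. A {\em prime exceptional divisor} is a reduced and irreducible $\QQ$-Cartier divisor $E$ with $(E,E)<0$. It determines the reflection
\[
R_E(x) \ := \ x-\frac{2(x,E)}{(E,E)}E
\]
of $H^2(X,\QQ)$.

Families are assumed to be locally trivial, unless stated otherwise. They are then topological fiber bundles \cite[Proposition 5.1]{AV2}. A {\em parallel transport operator} is a composition of isomorphisms of cohomology groups, each induced by a path in the base of a family of primitive symplectic varieties, or by an isomorphism of such varieties. Those from $X$ to itself are the {\em monodromy operators}. Their restrictions to $H^2(X,\ZZ)$ form the group $Mon^2(X)$.

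\subsection{A Cartier prime exceptional divisor is monodromy-reflective}
When $X$ is smooth and projective, Markman proved that $R_E$ belongs to $Mon^2(X)$, and that the class of $E$ is at most twice a primitive class \cite[Theorem 1.1]{Ma1}. Lehn, Mongardi, and Pacienza extended the first statement to projective varieties with terminal singularities \cite[Theorem 1.6]{LMP2}. They also showed that it can fail for other singularities, already for surfaces.

We determine exactly when the statement holds. No assumption is made on the singularities, the projectivity, or the second Betti number of $X$. The simplest part of the answer is the following.

\begin{thm}\label{thm-cartier}
Let $E$ be a prime exceptional divisor on a primitive symplectic variety $X$. If $E$ is Cartier away from a closed analytic subset of codimension $\geq 3$, then $R_E$ belongs to $Mon^2(X)$, and so it is an integral isometry. If $E$ is Cartier, then its class is primitive or twice a primitive class.
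\end{thm}

A terminal variety is smooth in codimension $2$, so the theorem contains both results quoted above.

\subsection{The index of a prime exceptional divisor}
A prime exceptional divisor $E$ is covered by a unique family of rational curves (sections \ref{sec-terminal} and \ref{sec-diagram}). Let $\ell$ be a general member. Let $m$ be the least positive integer, such that $mE$ is Cartier away from a closed analytic subset of codimension $\geq 3$.

\begin{defi}
The {\em index} of $E$ is the positive integer $\nu(E):=-mE\cdot\ell$.
\end{defi}

In these terms $R_E(x)=x+\frac{2}{\nu(E)}(x\cdot\ell)\,mE$. Hence, if the classes $mE$ and $\ell$ are integral and primitive, then $R_E$ can be integral only if $\nu(E)\leq 2$. This inequality is always sufficient.

\begin{thm}\label{thm-index}
Let $E$ be a prime exceptional divisor on a primitive symplectic variety $X$. If $\nu(E)\leq 2$, then there is a monodromy involution of $H^*(X,\ZZ)$, which acts on the second cohomology as $R_E$.
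\end{thm}

A {\em terminalization} of $X$ is a projective bimeromorphic morphism $\mu:Z\rightarrow X$ from a $\QQ$-factorial and terminal primitive symplectic variety. Choose one, and regard $H^2(X,\QQ)$ as a subspace of $H^2(Z,\QQ)$. Let $\tE$ be the strict transform of $E$, let $J$ be the set of prime divisors contracted by $\mu$, and set $K:=J\cup\{\tE\}$. We will see that $K$ is a base of a finite root system. Let $W$ be its Weyl group and $w_0\in W$ the longest element. The {\em opposite divisor} $E^*$ is the member of $K$ of class $-w_0(\tE)$. Let $K_0$ be the connected component of $\tE$ in the Dynkin diagram of $K$.

\begin{prop}\label{prop-table}
The following are equivalent: $\nu(E)\geq 3$; $E^*\neq\tE$; the pair $(K_0,\tE)$ appears in the table below.
\begin{center}
{\rm
\begin{tabular}{|c|c|c|c|}\hline
$K_0$ & $K_0\setminus\{\tE\}$ & $m$ & $\nu(E)$\\ \hline
$A_{a+b-1}$, \ $1\leq a<b$ & $A_{a-1}+A_{b-1}$ & ${\rm lcm}(a,b)$ & $(a+b)/\gcd(a,b)$\\ \hline
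$D_k$, \ $k\geq 5$ odd & $A_{k-1}$ & $k$ & $4$\\ \hline
$E_6$ & $D_5$ & $4$ & $3$\\ \hline
$E_6$ & $A_1+A_4$ & $10$ & $3$\\ \hline
\end{tabular}}
\end{center}
\end{prop}

Denote by $E^\perp$ the hyperplane of $H^2(X,\QQ)$ orthogonal to $E$. The general criterion is the following.

\begin{thm}\label{thm-criterion}
Let $E$ be a prime exceptional divisor on a primitive symplectic variety $X$. The following are equivalent.
\begin{enumerate}
\item $R_E$ belongs to $Mon^2(X)$.
\item Some $\theta\in Mon^2(Z)$ restricts to the identity on $E^\perp$, permutes the classes in $K$, and maps $\tE$ to $E^*$.
\end{enumerate}
If $X$ is projective and these conditions hold, then $\theta$ may be chosen to be induced by a birational self-map of $Z$.
\end{thm}

When $\nu(E)\leq 2$, one takes $\theta=id$. When $\nu(E)\geq 3$, the divisor $E^*$ belongs to $J$, and so the corresponding birational self-map of $X$ contracts $E$.

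The role of $-w_0$ is suggested by Howlett's description of the normalizers of parabolic subgroups \cite{Ho}. The marked diagrams in the table are those of the stratified Mukai flops in Namikawa's work on nilpotent orbits \cite{Na2}. Parabolic subgroups attached to partial resolutions of affine symplectic varieties are studied in \cite{SM}.

\subsection{Varieties with a resolution of $K3^{[n]}$-type}
One might hope that $R_E$ is a monodromy operator if and only if $\nu(E)\leq 2$, or if and only if it is integral. Both statements are false. The second is disproved in Example \ref{ex-integral}. The next theorem measures the failure of the first.

\begin{thm}\label{thm-K3n}
Assume that $X$ is $\QQ$-factorial, $X\setminus E$ is terminal, and $Z$ is a manifold of $K3^{[n]}$-type, $n\geq 1$. If $\nu(E)\geq 3$ and $R_E$ belongs to $Mon^2(X)$, then the type of $K$ and the integer $n$ form a column of the following table.
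\begin{center}
{\rm
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$K$ & $A_8$ & $A_9$ & $A_{10}$ & $A_{15}$ & $A_{16}$ & $A_{17}$ & $A_{18}$ & $A_{19}$\\ \hline
$n$ & $10$ & $6$ & $12$ & $3$ & $18$ & any & $20$ & $11$\\ \hline
\end{tabular}}
\end{center}
Conversely, for every column and every choice of the vertex $\tE$, there is a projective pair $(X,E)$, satisfying the assumptions in the first sentence, for which $R_E$ belongs to $Mon^2(X)$.
\end{thm}

For surfaces there is also a sharp statement with no assumption on $X\setminus E$.

\begin{cor}\label{cor-surfaces}
Let $X$ be a $K3$ surface with rational double points of total Milnor number at most $15$. Then $R_E$ belongs to $Mon^2(X)$ if and only if $\nu(E)\leq 2$. The bound $15$ cannot be raised.
\end{cor}

\subsection{The structure of the paper}
Section \ref{sec-examples} contains two-dimensional examples. In section \ref{sec-background} we state the known results we need. In section \ref{sec-terminal} we remove the projectivity assumption in the terminal case. In section \ref{sec-diagram} we construct the root system and prove Proposition \ref{prop-table}. Theorems \ref{thm-cartier}, \ref{thm-index}, and \ref{thm-criterion} are proven in section \ref{sec-monodromy}. Section \ref{sec-K3n} treats the $K3^{[n]}$-type case.

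\section{Easy examples}\label{sec-examples}
Root lattices are taken to be negative definite. The fundamental weights $\varpi_1,\dots,\varpi_k$ of $A_k$ then satisfy $(\varpi_i,\varpi_i)=-i(k+1-i)/(k+1)$.

\begin{example}\label{ex-chain}
Let $C_1,\dots,C_k$ be a chain of smooth rational curves on a projective $K3$ surface $Z$. Write $k+1=a+b$. Let $X$ be obtained by contracting all the $C_i$ except $C_a$, and let $E$ be the image of $C_a$. Then $\ell=E$, $(E,E)=-\frac{1}{a}-\frac{1}{b}$, and $m={\rm lcm}(a,b)$. The element $w_0$ sends $C_i$ to $-C_{k+1-i}$. If $a=b$, then $\nu(E)=2$ and $w_0$ restricts to $H^2(X,\QQ)$ as $R_E$.

Take instead $a=1$ and $b=2$, so that $\nu(E)=3$. The sublattice spanned by $C_1$ and $C_2$ is primitive. Hence, some integral class $x$ satisfies $(x,C_1)=1$ and $(x,C_2)=0$. The class $R_E(x)=x+\frac{2}{3}(2C_1+C_2)$ is not integral.
\end{example}

\begin{example}\label{ex-A17}
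The lattice $A_{17}^+:=A_{17}+\ZZ\varpi_6$ is even, has discriminant $2$, and has the same roots as $A_{17}$. It embeds primitively in the $K3$ lattice \cite[Corollary 1.12.3]{Ni1}. The isometry, which is $-1$ on $A_{17}^+$ and $1$ on its orthogonal complement, is therefore integral. Apply Example \ref{ex-chain}, with $a=1$, to a chain spanning this copy of $A_{17}$. Then $X$ has one point of type $A_{16}$ and $\nu(E)=18$. Nevertheless, $R_E$ is the restriction of an isometry of the $K3$ lattice. We will see in section \ref{sec-K3n} that it is a monodromy operator.
\end{example}

\section{Deformations and terminalizations}\label{sec-background}
Following \cite{BL2}, a variety is $\QQ$-factorial if every reflexive sheaf of rank one has an invertible reflexive power. There are positive constants $c$ and $c'$, such that
\begin{equation}\label{eq-pairing}
\int_X a\,x\,(\sigma\bar\sigma)^{n-1}=c\,(a,x), \qquad
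\int_X a\,x^{2n-1}=c'(a,x)(x,x)^{n-1},
\end{equation}
for all $a\in H^{1,1}(X)$ and $x\in H^2(X,\CC)$ \cite[Section 5]{BL2}. The classes ${\rm Re}\,\sigma$, ${\rm Im}\,\sigma$, and a K\"ahler class determine an orientation of the positive definite three-dimensional subspaces of $H^2(X,{\mathbb R})$. Parallel transport operators preserve this orientation, and $-1$ reverses it.

\begin{thm}\label{thm-BL}
{\rm (\cite{BL2}, Theorems 1.1, 1.2, 4.7, 6.16, Proposition 5.5, and Lemma 5.20).}
Let $X$ be a primitive symplectic variety.
\begin{enumerate}
\item The base $Def(X)$ of the Kuranishi family $\X\rightarrow Def(X)$ is smooth. The period map identifies it with an open subset of the quadric of isotropic lines in $H^2(X,\CC)$. The fibers $X_t$ are primitive symplectic, and are $\QQ$-factorial if $X$ is.
\item\label{BL-proj} If $H^{1,1}(X,\QQ)$ contains a class of positive degree, then $X$ is projective.
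\item\label{BL-torelli} If $b_2(X)\geq 5$ and some parallel transport operator $H^2(X,\ZZ)\rightarrow H^2(X',\ZZ)$ preserves the Hodge structure, then $X$ and $X'$ are bimeromorphic.
\item\label{BL-bir} A birational map between projective $\QQ$-factorial terminal primitive symplectic varieties is an isomorphism in codimension $1$. It induces a parallel transport operator on the second cohomology.
\end{enumerate}
\end{thm}

Given $e\in H^{1,1}(X,\QQ)$ of negative degree, let $D_e\subset Def(X)$ be the smooth divisor along which $e$ remains of type $(1,1)$. Points with projective fiber are dense in $D_e$. Indeed, approximate a positive real $(1,1)$-class in $e^\perp$ by a rational class in $e^\perp$, move the period to make the latter of type $(1,1)$, and apply part (\ref{BL-proj}). For the same reason such points are dense in $Def(X)$.

Every $X$ has a terminalization $\mu:Z\rightarrow X$. It is obtained by running the relative minimal model program on a projective resolution \cite[Theorem 1.4]{DHP}. Away from a closed subset of codimension $\geq 4$, the variety $X$ is locally the product of a manifold and a surface with at worst a rational double point \cite{Ka}, and $\mu$ is given by the minimal resolution of that surface.

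\begin{prop}\label{prop-deform-mu}
{\rm (\cite{LMP2}, Section 2.11, and \cite{BGL}, Corollary 2.29).}
There is an orthogonal decomposition $H^2(Z,\QQ)=H^2(X,\QQ)\oplus N$, where $N$ is negative definite and of type $(1,1)$. The locus in $Def(Z)$, along which $N$ remains of type $(1,1)$, is identified with $Def(X)$. Over this locus $\mu$ deforms, in a locally trivial way, to terminalizations $\mu_t:Z_t\rightarrow X_t$.
\end{prop}

In particular, the divisors contracted by $\mu_t$ are deformations of those in $J$. A prime divisor on $Z$ has its class in $N$ if and only if it belongs to $J$, by (\ref{eq-pairing}). If $X$ is $\QQ$-factorial, then $J$ spans $N$.

\begin{thm}\label{thm-LMP}
{\rm (\cite{LMP2}, Theorem 1.6 and Section 3; see \cite{Ma1,Ma2} for the smooth case).}
Let $Z$ be a projective $\QQ$-factorial terminal primitive symplectic variety.
\begin{enumerate}
\item\label{LMP-refl} The reflections by prime exceptional divisors generate a subgroup $W_{Exc}$ of $Mon^2(Z)$.
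\item\label{LMP-semi} If $b_2(Z)\geq 5$, then every Hodge isometry in $Mon^2(Z)$ has the form $w\circ\phi_*$, where $w\in W_{Exc}$ and $\phi$ is a birational self-map of $Z$.
\item\label{LMP-galois} Let $\pi:Z\rightarrow Y$ be a birational contraction of an extremal ray, and $\Y\rightarrow B$ the Kuranishi family of all flat deformations of $Y$. Then $\pi$ extends to a morphism $\Z\rightarrow\Y$ over a map $p:Def(Z)\rightarrow B$. If $\pi$ is small, then $p$ is an isomorphism. If $\pi$ contracts a divisor $F$, then $p$ is a double cover with Galois involution $R_F$.
\end{enumerate}
\end{thm}

In the last part, the smoothness of $B$ and the surjectivity of $p$ are due to Namikawa \cite[Theorem 1]{Na1}.

\section{Prime exceptional divisors in the terminal case}\label{sec-terminal}
Throughout this section $Z$ is a $\QQ$-factorial terminal primitive symplectic variety, not necessarily projective. The results below are known for manifolds \cite{Bou,AV1} and for projective varieties \cite{D,LMP1}. We adapt the arguments of these papers, and that of \cite[Lemma 5.1]{Ma1}.

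\subsection{The ruling}
An irreducible family of rational curves in a prime divisor $F$ is {\em covering}, if its union has non-empty interior in $F$.

\begin{lem}\label{lem-ruling}
A prime exceptional divisor on $Z$ has a covering family of rational curves. Let $F\subset Z$ be any prime divisor with such a family.
\begin{enumerate}
\item\label{ruling-unique} $F$ is bimeromorphic to a fibration with general fiber $\PP^1$. The general member of every covering family is the image $\ell_F$ of a general fiber.
\item\label{ruling-dual} There is a constant $\lambda>0$, such that $x\cdot\ell_F=\lambda(x,F)$, for all $x\in H^2(Z,\QQ)$.
\item\label{ruling-smooth} $\ell_F$ lies in the smooth locus of $Z$, and $F\cdot\ell_F\geq -2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be a prime divisor. Choose a K\"ahler resolution of $Z$, in which the strict transform $\hF$ of $F$ is smooth, and let $j:\hF\rightarrow Z$ be the natural map. The form $\sigma$ extends to the resolution. Its restriction $\tau$ to $\hF$ has generic rank $2n-2$, so the kernel of $\tau$ is a foliation $\F$ of rank one. The form $\Theta:=(\tau\wedge\bar\tau)^{n-1}$ is closed and semi-positive, and its class is pulled back from $Z$.

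Call a prime divisor $G\subset\hF$ {\em contracted}, if $\dim j(G)<2n-2$. Such a divisor satisfies $\int_G\Theta=0$. The variety $Z$ is smooth in codimension $2$ and has trivial canonical class. Adjunction thus gives
\begin{equation}\label{eq-adjunction}
K_{\hF} \ = \ j^*F-C+C',
\end{equation}
where $C$ is the effective divisor determined by the conductor, and $C'$ is a rational combination of contracted divisors. These statements remain true if $\hF$ is blown up further.

Assume that $F$ is exceptional. Equations (\ref{eq-pairing}) and (\ref{eq-adjunction}) yield
\[
\int_{\hF}K_{\hF}\cdot\Theta \ \leq \ c\,(F,F) \ < \ 0,
\]
so $K_{\hF}$ is not pseudo-effective. The form $\tau^{n-1}$ is a non-zero section of $T_\F\otimes K_{\hF}$. Hence, the canonical bundle of $\F$ is not pseudo-effective either. A foliation of rank one with this property, on a compact K\"ahler manifold, is a foliation by rational curves \cite{Br}. This proves the first assertion.

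Now let $F$ have a covering family. Its general member lifts to a map $u:\PP^1\rightarrow\hF$, such that $u^*T_{\hF}$ is globally generated. The contraction of $\tau$ with $du$ is a section of $\Omega_{\PP^1}\otimes u^*\Omega_{\hF}$, and so it vanishes. Thus, the curve is the closure of a leaf of $\F$. Only one leaf passes through a general point, and the components of the cycle space of $\hF$ are compact. After a modification of $\hF$, the general leaves are therefore the general fibers of a morphism $f:\hF\rightarrow S$ onto a compact manifold. This proves part (\ref{ruling-unique}).

The general fiber of $f$ is $\PP^1$, so $\tau$ is pulled back from $S$. Hence, $\Theta=f^*\Theta_S$, where $\Theta_S$ is a top form with positive integral. Part (\ref{ruling-dual}) follows from the equalities
\[
c\,(F,x) \ = \ \int_{\hF}j^*x\cdot\Theta \ = \ (x\cdot\ell_F)\int_S\Theta_S .
\]
A divisor $G$ dominating $S$ satisfies $\int_G\Theta>0$, and so it is not contracted. Consequently, the general fiber of $f$ is disjoint from $C'$ and from the inverse image of the singular locus of $Z$. Intersecting (\ref{eq-adjunction}) with that fiber we get $-2\leq F\cdot\ell_F$.
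\end{proof}

If $F$ is exceptional, it follows that $F\cdot\ell_F$ is $-1$ or $-2$. For every other prime divisor $F'$ we get
\begin{equation}\label{eq-cartan}
\frac{2(F',F)}{(F,F)} \ = \ \frac{2\,F'\cdot\ell_F}{F\cdot\ell_F} \ \in \ \ZZ_{\leq 0}.
\end{equation}

\subsection{Deformation to a projective pair}
\begin{prop}\label{prop-deform-F}
Let $F\subset Z$ be a prime exceptional divisor. If $t\in D_F$ is sufficiently close to $0$ and $Z_t$ is projective, then a positive multiple of the class of $F$ is the class of a prime divisor $F_t\subset Z_t$. Consequently, $R_F$ belongs to $Mon^2(Z)$.
\end{prop}

\begin{proof}
The space of maps from $\PP^1$ to $F$ has countably many irreducible components. Those which parametrize non-constant maps, and are not covering, sweep out a subset of $F$ of measure zero. Choose $\ell_F$ not contained in this subset, and let $u_0:\PP^1\rightarrow Z$ be its normalization.

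Let $\Z\rightarrow Def(Z)$ be the Kuranishi family, and let $H$ be an irreducible component of the germ at $u_0$ of the space of maps from $\PP^1$ to $\Z$. The total space $\Z$ is smooth along $\ell_F$, so
\[
\dim H \ \geq \ \chi(u_0^*T_{\Z}) \ = \ 2n+\dim Def(Z) \ = \ 2n+1+\dim D_F .
\]
Each map in $H$ has its image in one fiber $Z_t$, and pulls back $\sigma_t$ to zero. Hence, $t$ belongs to $D_F$, by Lemma \ref{lem-ruling} (\ref{ruling-dual}). We get a morphism $H\rightarrow D_F$. Denote its fibers by $H_t$.

The maps in $H_0$ have their image in $F$, since $F\cdot\ell_F<0$. Each component of $H_0$ is covering, by the choice of $\ell_F$. Its general member parametrizes a curve of the ruling, and does so birationally, since it has the same homology class as $u_0$. Thus, $\dim H_0\leq(2n-2)+3$. It follows that the fibers of $H\rightarrow D_F$ have pure dimension $2n+1$, and that this morphism is open.

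The evaluation map $H\times\PP^1\rightarrow\Z$ has fiber dimension $3$ at a general point of $H_0\times\PP^1$, hence at most $3$ near that point. For all $t\in D_F$ near $0$, the curves in $H_t$ therefore sweep out a subset of dimension at least $2n-1$. The variety $Z_t$ is not uniruled. So, if $Z_t$ is projective, then some component of $H_t$ is a covering family of a prime divisor $F_t$. Apply Lemma \ref{lem-ruling} to $F_t$. The functionals $(\bullet,F_t)$ and $(\bullet,F)$ are both positive multiples of the homology class of these curves. This proves the first assertion.

Such points $t$ exist, and $R_F$ is the parallel transport of $R_{F_t}$. The second assertion follows from Theorem \ref{thm-LMP} (\ref{LMP-refl}).
\end{proof}

\section{The Dynkin diagram of a prime exceptional divisor}\label{sec-diagram}
We return to the notation of the introduction. Write
\begin{equation}\label{eq-pullback}
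\mu^*E \ = \ \tE+\sum_{F\in J}a_FF .
\end{equation}
The coefficient $a_F$ is non-negative, and is positive if and only if $\mu(F)\subset E$. The classes in $K$ lie in the negative definite space $N\oplus\QQ E$, so all members of $K$ are prime exceptional. The curve $\ell$ of the introduction is $\mu(\ell_{\tE})$.

Distinct members of $K$ pair non-negatively, and all of them pair positively with a K\"ahler class. Hence, they are linearly independent. They form a base of a finite root system, by (\ref{eq-cartan}). Its Weyl group $W$ is contained in $Mon^2(Z)$, by Proposition \ref{prop-deform-F}. The subspace $E^\perp$ is orthogonal to $K$, and so $W$ acts trivially on it.

Let $Q$ be the root lattice and $P$ the weight lattice. Denote by $\varpi_F$ the fundamental weight of $F\in K$, and set $\varpi:=\varpi_{\tE}$. The class (\ref{eq-pullback}) lies in the span of $K$ and is orthogonal to $J$. It is thus a positive multiple of $\varpi$. In particular, $a_F>0$ if and only if $F\in K_0$. We also have
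\begin{equation}\label{eq-opposite}
w_0(\varpi) \ = \ -\varpi_{E^*}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-table}]
We claim that $m$ is the least common denominator of the $a_F$. Each $\mu(F)$, $F\in J$, has codimension $2$. Otherwise the class $(\sigma\bar\sigma)^{n-1}$ would vanish on $F$, contradicting $(F,F)<0$. Hence, all the $ma_F$ are integers. Conversely, an integral divisor on the minimal resolution of a rational double point descends to a Cartier divisor, if it has degree zero on the exceptional curves. The same holds for the product with a manifold. The claim follows.

Thus, $mE$ generates the intersection of $Q$ with $\QQ\varpi$. So $mE=d\varpi$, where $d$ is the order of $\varpi$ in $P/Q$. Lemma \ref{lem-ruling} yields
\[
\nu(E) \ = \ -d\,\frac{(\varpi,\tE)}{(\tE,\tE)}\,\tE\cdot\ell_{\tE}
\ = \ -\frac{d}{2}\,\tE\cdot\ell_{\tE} \ \in \ \left\{d,\frac{d}{2}\right\}.
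\]
This number is an integer, since $m\mu^*E$ is Cartier along $\ell_{\tE}$.

We now use the tables in \cite{Bk}. If $K_0$ is not of type $A_k$, $D_k$ with $k$ odd, or $E_6$, then $w_0$ acts on its span by $-1$, and $d\leq 2$. In the remaining types the vertices moved by $-w_0$ are exactly those with $d\geq 3$. They are the ones listed in the proposition, and $d$ is the number in the last column. The integer $m$ is the coefficient of $\tE$ in $d\varpi$. In each listed case $\tE$ has a neighbor $F'$ with $2(F',\tE)/(\tE,\tE)=-1$. Then (\ref{eq-cartan}) forces $\tE\cdot\ell_{\tE}=-2$, and so $\nu(E)=d$.
\end{proof}

\begin{lem}\label{lem-projective}
There are points $t\in D_E\subset Def(X)$, such that $X_t$ and $Z_t$ are projective, and each class in $K$ has a positive multiple which is the class of a prime divisor on $Z_t$. If $\nu(E)\geq 3$, then $X_t$ has a prime exceptional divisor of class $E$, whose set $K$ consists of the same classes as before.
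\end{lem}

\begin{proof}
Choose $t\in D_E$ close to $0$ with projective fiber. The divisors in $J$ deform, by Proposition \ref{prop-deform-mu}. Proposition \ref{prop-deform-F} provides a prime divisor $\tE_t$ of class $\lambda\tE$, with $\lambda>0$.

Assume that $\nu(E)\geq 3$. Then $\tE$ is joined to some member of $J$ by a simple edge. The two corresponding numbers (\ref{eq-cartan}) on $Z_t$ are $-\lambda$ and $-1/\lambda$, and so $\lambda=1$. The class (\ref{eq-pullback}) belongs to $H^{1,1}(X_t,\QQ)$. Hence, $\mu_t(\tE_t)$ is $\QQ$-Cartier of class $E$.
\end{proof}

\begin{lem}\label{lem-h}
Assume that $X$ is projective. There is a $(1,1)$-class $h\in E^\perp$, such that $(h,F)\geq 0$ for every prime divisor $F\subset Z$, with equality if and only if $F\in K$.
\end{lem}

\begin{proof}
Let $A$ be an ample class on $X$ and set $h:=A-\frac{(A,E)}{(E,E)}E$. The coefficient of $E$ is positive. If $F\not\in K$, then $(A,F)>0$, by (\ref{eq-pairing}), and $(E,F)\geq 0$, by (\ref{eq-cartan}) and (\ref{eq-pullback}).
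\end{proof}

\section{The monodromy reflection}\label{sec-monodromy}
\subsection{Monodromy operators of a variety and of its terminalization}
Assume that $b_2(X)\geq 4$. This is automatic, if $X$ has a prime exceptional divisor. Call a point $t\in Def(X)$ {\em generic}, if its period is not an eigenline of a non-scalar endomorphism of $H^2(X,\QQ)$. The other points form a countable union of proper closed analytic subsets. A Hodge isometry of $H^2(X,\QQ)$ acts on the germ $Def(X)$ and preserves the set of generic points.

\begin{lem}\label{lem-generic}
Let $t$ be generic and let $\gamma$ be an orientation preserving Hodge isometry of $H^2(X,\QQ)$. Then $X_t$ contains no curve. Every bimeromorphic map from $X_t$ to $X_{\gamma(t)}$ is an isomorphism, and it induces $\gamma$ on the second cohomology.
\end{lem}

\begin{proof}
A curve in $X_t$ would be dual to a non-zero rational class $a$ orthogonal to the period. The period would then lie in the kernel of $x\mapsto(x,a)a$. So neither $X_t$ nor $X_{\gamma(t)}$ contains a curve.

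The fibers of a proper bimeromorphic morphism are images of projective varieties, by Hironaka's Chow lemma. Those of positive dimension thus contain curves. Hence, both projections from the graph of the given map are finite. They are isomorphisms, by normality.

Let $\gamma'$ be the induced isometry. The period of $X_t$ is an eigenline of $\gamma^{-1}\gamma'$, so $\gamma'=\pm\gamma$. Both preserve the orientation, and so they are equal.
\end{proof}

For varieties with a symplectic resolution the monodromy groups are compared in \cite{BL1}. We need the following general statement.

\begin{prop}\label{prop-comparison}
A Hodge isometry $\gamma$ of $H^2(X,\QQ)$ belongs to $Mon^2(X)$, if and only if it is the restriction of an element of $Mon^2(Z)$.
\end{prop}

\begin{proof}
If $N=0$, then $\mu$ contracts no curve and is an isomorphism. We may thus assume that $b_2(Z)\geq 5$.

Suppose that $\gamma$ is the restriction of $g\in Mon^2(Z)$. Then $\gamma$ preserves the orientation, since $N$ is negative definite. Choose a generic $t\in Def(X)$ close to $0$. The operator $g$ defines a parallel transport operator from $Z_t$ to $Z_{\gamma(t)}$, which preserves the Hodge structure. These varieties are bimeromorphic, by Theorem \ref{thm-BL} (\ref{BL-torelli}). Hence, so are $X_t$ and $X_{\gamma(t)}$. Lemma \ref{lem-generic} shows that $\gamma$ belongs to $Mon^2(X)$.

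For the converse, say that a parallel transport operator from $X_1$ to $X_2$ {\em lifts} to given terminalizations $Z_1$ and $Z_2$, if it is the restriction of a parallel transport operator from $Z_1$ to $Z_2$. The identity of $H^2(X_1,\QQ)$ lifts to any two terminalizations of $X_1$. Indeed, deform both over a point of $Def(X_1)$ with projective fiber, using Proposition \ref{prop-deform-mu}, and apply Theorem \ref{thm-BL} (\ref{BL-bir}). The lifting property is therefore independent of the terminalizations, and is stable under composition. It holds for isomorphisms. It holds for parallel transport within a small Kuranishi family, by Proposition \ref{prop-deform-mu}. Every parallel transport operator is a composition of operators of these two kinds.
\end{proof}

\subsection{Proof of Theorem \ref{thm-criterion}}
Let $\theta$ be as in condition (2). Then $\theta(\varpi)=\varpi_{E^*}$. The operator $w_0\theta\in Mon^2(Z)$ is the identity on $E^\perp$ and maps $E$ to $-E$, by (\ref{eq-opposite}). So it restricts to $R_E$, and condition (1) follows from Proposition \ref{prop-comparison}.

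Conversely, assume condition (1). If $\nu(E)\leq 2$, take $\theta=id$. Otherwise $J$ is non-empty, so $b_2(Z)\geq 5$, and we may assume that $X$ is projective, by Lemma \ref{lem-projective}. Extend $R_E$ to an element $g$ of $Mon^2(Z)$, using Proposition \ref{prop-comparison}. Write $g=w\circ\theta$, with $w\in W_{Exc}$ and $\theta=\phi_*$, as in Theorem \ref{thm-LMP} (\ref{LMP-semi}).

Let ${\mathcal C}$ be the cone of real $(1,1)$-classes, which pair non-negatively with all prime exceptional divisors of $Z$. The numbers (\ref{eq-cartan}) are non-positive integers, so Vinberg's theorem \cite[Theorem 2]{V} applies to any finite set of these divisors. It yields the following. If $x$ and $w(x)$ both belong to ${\mathcal C}$, then $w(x)=x$, and $w$ is a product of reflections by prime exceptional divisors orthogonal to $x$.

Let $h$ be the class in Lemma \ref{lem-h}, and set $x:=\theta(h)$. The operator $\theta$ permutes the prime exceptional divisors, so $x$ belongs to ${\mathcal C}$. Moreover, $w(x)=g(h)=h$. We conclude that $\theta(h)=h$ and $w\in W$. Hence, $\theta$ permutes $K$, and $\theta=w^{-1}g$ is the identity on $E^\perp$. Finally,
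\[
\varpi_{\theta(\tE)} \ = \ \theta(\varpi) \ = \ -w^{-1}(\varpi).
\]
The only dominant weight in the $W$-orbit of $-\varpi$ is $\varpi_{E^*}$. Thus, $\theta(\tE)=E^*$.
\qed

\subsection{Proof of Theorems \ref{thm-cartier} and \ref{thm-index}}
Assume that $\nu(E)\leq 2$. Then $E^*=\tE$ and $w_0$ restricts to $R_E$. Theorem \ref{thm-criterion} already shows that $R_E$ belongs to $Mon^2(X)$. We need to extend it to an involution of $H^*(X,\ZZ)$. The existence of such an extension is invariant under parallel transport. So we may assume that $X$ is projective and that $w_0$ belongs to $W_{Exc}$, by Lemma \ref{lem-projective}.

Call a bimeromorphic map between two families {\em admissible}, if it covers an isomorphism of the germs of their bases, and is a local isomorphism at the general point of the central fiber. It then restricts to a bimeromorphic map on every nearby fiber. Compositions of admissible maps are admissible.

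\underline{Step 1.} Let $F\subset Z$ be a prime exceptional divisor. After finitely many flops, $F$ is contracted by an extremal contraction (\cite[Theorem 3.3]{D}, \cite[Theorem 1.2]{LMP1}). Apply Theorem \ref{thm-LMP} (\ref{LMP-galois}) to the two small contractions in each flop. We see that the flop extends to an admissible map of the Kuranishi families. This map identifies the symplectic forms of corresponding fibers, and so it is compatible with the periods. For the final contraction, the Galois involution lifts to $p^*\Y$ and acts trivially on the central fiber. It follows that $R_F$ is covered by an admissible self-map of $\Z$, which is the identity on $Z$. Composing such maps we get an admissible self-map $\Phi$ of $\Z$, which covers $w_0$ and is the identity on $Z$.

\underline{Step 2.} We show that $\Phi^2=id$. Over a generic point of $Def(Z)$ the map $\Phi^2$ restricts to an automorphism acting trivially on the second cohomology, by Lemma \ref{lem-generic}. The fiber has no vector fields, so this automorphism has finite order \cite{F}. Baire's theorem implies that $\Phi^2$ has finite order. At a general point of the central fiber, $\Phi^2$ is holomorphic and acts trivially both on the fiber and on the base. Its differential there is unipotent, hence trivial. A germ of finite order is linearizable, and so $\Phi^2=id$.

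\underline{Step 3.} The subspace $Def(X)$ of $Def(Z)$ is $w_0$-invariant. Restricting $\Phi$ we get a bimeromorphic involution $\Psi$ of $\X$ covering $R_E$. Consider the positive dimensional fibers of the two projections from the graph of $\Psi$. Their image in $Def(X)$ is a closed analytic subset. It contains no generic point, since generic fibers contain no curves. Let $U$ be the complement of the union of this subset and $D_E$. Then $\Psi$ is biholomorphic over $U$, and the quotient is a family over $U/R_E$.

Choose a path in $U$ from a generic point $t$ to $R_E(t)$. It projects to a loop in $U/R_E$, whose monodromy acts on the second cohomology as $R_E$, by Lemma \ref{lem-generic}. The square of the loop lifts to a loop in $U$. The latter has trivial monodromy on $H^*(X,\ZZ)$, since the family $\X$ is defined over the contractible space $Def(X)$. This proves Theorem \ref{thm-index}.

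In the setting of Theorem \ref{thm-cartier} we have $m=1$. Equation (\ref{eq-pullback}) gives
\[
0 \ > \ E\cdot\ell \ \geq \ \tE\cdot\ell_{\tE} \ \geq \ -2 .
\]
So $\nu(E)\leq 2$. If $E$ is Cartier, the same inequalities bound the divisibility of its class by $2$.
\qed

\section{Varieties with a resolution of $K3^{[n]}$-type}\label{sec-K3n}
Let $Z$ be of $K3^{[n]}$-type and set $\Lambda:=H^2(Z,\ZZ)$. For $n\geq 2$, the lattice $\Lambda$ is the orthogonal sum of the $K3$ lattice and $\ZZ\delta$, where $(\delta,\delta)=2-2n$. It is also the orthogonal complement of a primitive class $v$ of degree $2n-2$ in the even unimodular lattice $\tL$ of signature $(4,20)$. We use the following facts from \cite[Theorems 1.2, 1.11, and 4.1]{Ma1}.
\begin{enumerate}
\item[(a)] $Mon^2(Z)$ consists of the orientation preserving isometries, which act by $\pm1$ on $\Lambda^*/\Lambda$, i.e., which extend to $\tL$.
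\item[(b)] Let $Z$ be projective and let $e$ be a primitive class proportional to a prime exceptional divisor. Then either $(e,e)=-2$, or $(e,e)=2-2n$ and $n-1$ divides $(e,\bullet)$.
\item[(c)] An integral $(1,1)$-class of degree $-2$ has a non-zero effective multiple. If $n=3$ or $4$, then so does every rational $(1,1)$-class of negative degree, whose reflection belongs to $Mon^2(Z)$.
\end{enumerate}
For $n=1$ these facts are classical, with $\tL:=\Lambda$.

A lattice $M$ is {\em $2$-elementary}, if $2M^*\subset M$. A primitive non-degenerate sublattice $M$ of $\tL$ is $2$-elementary, if and only if the isometry which is $-1$ on $M$ and $1$ on $M^\perp$ is integral. Recall also that the rank of an even lattice has the same parity as the minimal number of generators of the $2$-part of its discriminant group. Set $A_{15}^+:=A_{15}+\ZZ\varpi_8$. This even lattice has discriminant $4$ and the same roots as $A_{15}$.

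\subsection{Necessary conditions}
We prove the first part of Theorem \ref{thm-K3n}. We may assume that $X$ is projective, by Lemma \ref{lem-projective}. All the $a_F$ are positive, since $X\setminus E$ is terminal. So $K=K_0$ is of type $A_k$ with $k\geq 2$, $D_k$ with $k$ odd, or $E_6$. Its rank $k$ is at most $20$. Let $L$ be the saturation of $Q$ in $\Lambda$. Then $E^\perp$ is the orthogonal complement of $L$, since $X$ is $\QQ$-factorial.

Let $\theta$ be as in Theorem \ref{thm-criterion}. It acts on $K$ as the only non-trivial automorphism of the diagram, which is $-w_0$. Hence, the monodromy operator $g:=w_0\theta$ is $-1$ on $L$ and $1$ on $L^\perp$. An effective divisor with class in $L$ is supported on $K$, by Lemma \ref{lem-h}. We get the following.
\begin{enumerate}
\item[($*$)] A linear combination of the classes in $K$, with coefficients of both signs, has no non-zero effective multiple.
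\end{enumerate}

\underline{Step 1.} We show that the classes in $K$ have degree $-2$. Let $F$ and $F'$ be adjacent. They have the same degree, and $(F,F')=-(F,F)/2$. They are primitive, since $F\cdot\ell_{F'}=F'\cdot\ell_F=1$, by (\ref{eq-cartan}). Suppose that their degree is not $-2$. Then $n>2$ and the degree is $2-2n$, by (b), and we can write
\[
F=(n-1)\xi+u\delta, \qquad F'=(n-1)\xi'+u'\delta,
\]
with $\xi$ and $\xi'$ in the $K3$ lattice. The three pairings give $u^2\equiv u'^2\equiv 1$ and $2uu'\equiv-1$ modulo $n-1$. Squaring the last congruence we get $n=4$, and then $u\equiv u'$ modulo $3$. So $(F-F')/3$ is an integral class of degree $-2$. This contradicts (c) and ($*$).

\underline{Step 2.} We determine $L$. By (c) and ($*$), the set $K$ is a base of the system of all classes of degree $-2$ in $L$. So $L$ and $Q$ have the same roots. The lattices $E_6$ and $D_k$, $k$ odd, have no proper even overlattice. An overlattice of $A_k$ of index $i>1$ contains $\varpi_{(k+1)/i}$, of degree $-(k+1)(i-1)/i^2$. This degree must be even and different from $-2$. For $k\leq 20$ the only solutions are $(k,i)=(15,2)$ and $(17,3)$. Hence, $L$ is $Q$, $A_{15}^+$, or $A_{17}^+$. In every case $L^*/L$ is cyclic. Denote its order by $\Delta$.

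\underline{Step 3.} Extend $g$ to $\tL$. If $n=1$, or if the extension fixes $v$, then $L$ is $2$-elementary. So $\Delta\leq 2$ and $L=A_{17}^+$.

Assume now that the extension maps $v$ to $-v$. Then the saturation $M$ of $L\oplus\ZZ v$ in $\tL$ is $2$-elementary. Both summands are primitive in $M$. Hence, $M/(L\oplus\ZZ v)$ embeds in each of their discriminant groups, and $M^*$ surjects onto each of them. The inclusion $2M^*\subset M$ implies that both embeddings have index $1$ or $2$. The product of the two indices is the order of $M^*/M$.

\underline{Case $\Delta$ is odd.} The indices are $1$ and $2$, and $2n-2=2\Delta$. The lattice $M$ contains a class $\varpi_1+uv/\Delta$, for some integer $u$. In type $E_6$ its degree $(2u^2-4)/3$ is not an integer, which is impossible. In type $A_k$ we have $\Delta=k+1$ and the degree is $(2u^2-k)/\Delta$. So $-2$ is a square modulo $\Delta$, and $\Delta$ is $3$, $9$, $11$, $17$, or $19$. We get the pairs
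\[
(K,n) \ = \ (A_2,4), \ (A_8,10), \ (A_{10},12), \ (A_{16},18), \ (A_{18},20).
\]

\underline{Case $\Delta$ is even.} Now $k$ is odd and $M$ has even rank. So $M^*/M$ has order $1$ or $4$, the two indices are equal, and $2n-2=\Delta$. If $L$ is $D_k$ or $A_{15}^+$, then $n=3$. If $L=A_{17}^+$, then $n=2$. If $L=A_k$, then $M$ contains a class $2\varpi_1+2uv/\Delta$, of degree $4(u^2-k)/\Delta$. The degree is even, so $-1$ is a square modulo $\Delta/2$. Thus, $\Delta/2$ is $2$, $5$, or $10$, and we get the pairs $(A_3,3)$, $(A_9,6)$, and $(A_{19},11)$.

It remains to exclude $(A_2,4)$, $(A_3,3)$, and $(D_k,3)$. In these cases $\theta$ interchanges $\tE$ and $E^*$ and fixes the other vertices. So $\theta$ is the reflection by $\tE-E^*$. This contradicts (c) and ($*$).
\qed

\subsection{Construction of examples}
\begin{lem}\label{lem-realization}
Let $L\subset\Lambda$ be a primitive negative definite sublattice of rank $k$, with $2\leq k\leq{\rm rank}(\Lambda)-4$, whose roots form a system of type $A_k$. Assume that every primitive class of $L$, whose reflection is a monodromy operator, is a root. Choose a vertex of the diagram. There is a projective pair $(X,E)$, satisfying the assumptions in the first sentence of Theorem \ref{thm-K3n}, for which $K$ is a base of the roots of $L$ and $\tE$ is the chosen vertex.
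\end{lem}

\begin{proof}
Choose a positive class $h\in L^\perp$. There is a marked projective manifold $Z$ with $H^{1,1}(Z,\QQ)$ spanned by $h$ and $L$, by the surjectivity of the period map \cite{Hu}. We may assume that $h$ pairs non-negatively with all prime divisors, after changing the marking by a sign and by an element of $W_{Exc}$ \cite[Theorem 6.18]{Ma2}. The prime divisors orthogonal to $h$ are exceptional, and so their classes are multiples of roots of $L$. Every root is, up to sign, a non-negative combination of them, by (c). Thus, they are positive multiples of the members of a base. The multiples are equal, by (\ref{eq-cartan}), and the classes are primitive, as in Step 1 above. So these divisors form a base.

Let $D$ be the sum of all of them except the chosen one. The minimal model program for $(Z,\epsilon D)$, with $\epsilon>0$ small, contracts exactly the components of $D$ \cite[Theorem 3.3]{D}. Its output is a projective $\QQ$-factorial primitive symplectic variety $X$. Let $E$ be the image of the chosen divisor. Any terminalization of $X$ is of $K3^{[n]}$-type and inherits the marking, by Theorem \ref{thm-BL} (\ref{BL-bir}). The diagram $K$ is connected, and so $X\setminus E$ is terminal.
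\end{proof}

We can now complete the proof of Theorem \ref{thm-K3n}. For $k\geq 4$, every reflection in $O(A_k)=\pm W$ is the reflection by a root. So the second assumption of the lemma is automatic. It suffices to embed $L$ primitively in $\Lambda$, in such a way that the isometry $g$, which is $-1$ on $L$ and $1$ on $L^\perp$, extends to $\tL$. Indeed, $g$ then belongs to $Mon^2(Z)$, by (a), and its restriction $R_E$ belongs to $Mon^2(X)$, by Proposition \ref{prop-comparison}.

For $A_{17}$ use the embedding in the $K3$ lattice of Example \ref{ex-A17}. In the other cases set $M:=(L\oplus\ZZ v)+\ZZ z$, with $(v,v)=2n-2$ and $z$ as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$L$ & $n$ & $z$ & $(z,z)$ & order of $M^*/M$\\ \hline
$A_8$ & $10$ & $\varpi_1+2v/9$ & $0$ & $2$\\ \hline
$A_{10}$ & $12$ & $\varpi_1+4v/11$ & $2$ & $2$\\ \hline
$A_{16}$ & $18$ & $\varpi_1+5v/17$ & $2$ & $2$\\ \hline
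$A_{18}$ & $20$ & $\varpi_1+3v/19$ & $0$ & $2$\\ \hline
$A_9$ & $6$ & $2\varpi_1+3v/5$ & $0$ & $4$\\ \hline
$A_{19}$ & $11$ & $2\varpi_1+3v/10$ & $-2$ & $4$\\ \hline
$A_{15}^+$ & $3$ & $\varpi_4+v/2$ & $-2$ & $4$\\ \hline
\end{tabular}
\end{center}
The lattice $M$ is even. The two summands of $z$ have the same order in the respective discriminant groups, so $L$ and $v$ are primitive in $M$. In the last three rows $M$ has even rank, so $M^*/M$ is not cyclic. Hence, $M$ is $2$-elementary in all cases. It embeds primitively in $\tL$, since its rank is at most $20$ and its discriminant group has at most two generators \cite[Corollary 1.12.3]{Ni1}. The isometry which is $-1$ on $M$ and $1$ on $M^\perp$ is the required extension of $g$.
\qed

\begin{example}\label{ex-integral}
The reflection $R_E$ can be integral without being a monodromy operator. Take $n=13$, so that $(\delta,\delta)=-24$. Choose isotropic classes $x_1$, $x_2$ in the $K3$ lattice with $(x_1,x_2)=1$, and a class $y$ of degree $2$ in that lattice orthogonal to both. Set
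\[
\alpha:=x_1-2x_2-y, \qquad \beta:=x_1+7x_2+2y+\delta .
\]
These classes form a base of a primitive sublattice $L$ of type $A_2$. Its reflections are given by classes of degree $-2$ and $-6$, and the latter are not monodromy-reflective \cite[Proposition 1.5]{Ma1}. Lemma \ref{lem-realization} yields a pair $(X,E)$, and we may assume that $\tE=\alpha$ and $J=\{\beta\}$. The class
\[
e \ := \ 2E \ = \ 2\alpha+\beta \ = \ 3x_1+3x_2+\delta
\]
belongs to $H^2(X,\ZZ)$ \cite[Lemma 2.1]{BL2}. It has degree $-6$, and $(e,\bullet)$ is divisible by $3$. So $R_E(x)=x+\frac{1}{3}(x,e)e$ is integral. It is not a monodromy operator, by Theorem \ref{thm-K3n}.
\end{example}

\subsection{Proof of Corollary \ref{cor-surfaces}}
The total Milnor number is the cardinality of $J$, so $K$ has at most $16$ elements. Suppose that $\nu(E)\geq 3$ and $R_E\in Mon^2(X)$. We may assume that $X$ is projective. Theorem \ref{thm-criterion} provides a symplectic automorphism of $Z$, which permutes $K$, acts trivially on the orthogonal complement of $K$, and acts on $K_0$ with order $2$. It has finite order. Replacing it by an odd power, we may assume that its order $r$ is a power of $2$.

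Then $r$ is $2$, $4$, or $8$, and the orthogonal complement of the invariant lattice has rank $8$, $14$, or $18$, respectively \cite{Ni2}. This rank is the cardinality of $K$ minus the number of orbits, and so it is at most $16(1-1/r)$. Hence, $r=2$ and no vertex is fixed. It follows that $K_0$ is of type $A_k$ with $k$ even, and that its two middle vertices are interchanged. Their difference is an anti-invariant class of degree $-6$. But the anti-invariant lattice of a symplectic involution is $E_8(2)$ \cite{Mo}, in which all degrees are divisible by $4$. This is a contradiction.

The case $n=1$, $K=A_{17}$ of Theorem \ref{thm-K3n} has total Milnor number $16$. So the bound is sharp.
\qed

\end{document}
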